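\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\UU}{\mathcal U}

\title[Monotonicity of entropy: a short proof]{A short proof of monotonicity of entropy for unimodal real quadratic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the unimodal region of the moduli space of real quadratic rational maps contains no bone-loop, and hence that its isentropes are connected. Opposite points of a loop are compared by a Teichm\"uller extremal map, and the intermediate value theorem yields a contradiction. Neither density of hyperbolicity nor transversality is used.
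\end{abstract}

\maketitle

\section{Introduction}

Topological entropy is said to be \emph{monotone} on a family of maps if its level sets, the \emph{isentropes}, are connected. For real polynomials with real critical points this property was conjectured by Milnor. It is known in degree two \cite{MT88,Dou95}, in degree three \cite{DGMT95,MT00}, and in every degree \cite{BvS15}.

For a rational map $f$ with real coefficients, the quantity to consider is the \emph{real entropy}
\[
h_\R(f):=h_{\rm top}\bigl(f:\Rh\to\Rh\bigr).
\]
The moduli space of real quadratic rational maps is a plane, which is divided into regions by the shape of $f$ on $f(\Rh)$ \cite{Mil93}. Filom \cite{Fil19} proved that $h_\R$ is monotone on the set of maps with real critical points and three real fixed points, while Filom and Pilgrim \cite{FP20} showed that monotonicity fails among bimodal maps of shape $(+-+)$. Filom conjectured that it holds on the whole unimodal region. This was confirmed by Gao \cite{Gao20} and by Bonifant, Milnor and Sutherland \cite{BMS20}. Our purpose is to give a simpler proof of their theorem.

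\begin{theorem}\label{thm:main}
The unimodal region of the moduli space of real quadratic rational maps contains no bone-loop, and the level sets of $h_\R$ in this region are connected.
\end{theorem}

A \emph{bone} is a connected component of the set of parameters at which the turning point has a given period, and a \emph{bone-loop} is a Jordan curve in a bone. Both earlier proofs begin with Filom's reduction to a loop that passes through a postcritically finite map, which is where density of hyperbolicity \cite{KSvS07} enters. Gao then applies the positive transversality theory of Levin, Shen and van Strien \cite{LSvS20}, whereas \cite{BMS20} works with the kneading theory of postcritically finite maps.

We never iterate the second critical point. Given two maps on one bone, consider the extremal quasiconformal map between their periodic critical orbits. If it happens to match the second critical values as well, then the two maps are equal (Proposition~\ref{pro:rigid}). The error in this matching is one real number, and it changes sign when the two maps are exchanged. On a loop we can exchange two points continuously while keeping them apart, so there is no loop.

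The proof of Proposition~\ref{pro:rigid} is the pull-back argument from the uniqueness part of Thurston's theorem \cite{DH93}, and the exchange argument is the Borsuk--Ulam theorem for the circle. What is new is to leave the second critical value unmarked, so that the two can be combined. The second assertion of Theorem~\ref{thm:main} follows from the first by \cite[Proposition~6.8]{Fil19}, as in \cite{Gao20}. To keep the paper self-contained, we prove this implication directly in the Appendix, along the lines of \cite{DGMT95,MT00,Fil19}.

\section{Extremal maps between periodic critical orbits}

This section recalls Teichm\"uller's theorem and derives from it the one rigidity statement that we need.

\subsection{Teichm\"uller's theorem for points on a circle}\label{sec:teich}
We call a homeomorphism of $\Ch$ \emph{real} if it commutes with complex conjugation and preserves the upper half-plane. We write $K(\phi)$ for the maximal dilatation of $\phi$. Let $x=(x_0,\dots,x_{n-1})$ and $y=(y_0,\dots,y_{n-1})$, with $n\ge3$, be tuples of distinct points of $\Rh$ in the same cyclic order. The following is the classical theorem for a disk with marked boundary points, after reflection in the boundary; see \cite{Ahl54,Str90}.

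\begin{theorem}[Teichm\"uller]\label{thm:teich}
Among the real quasiconformal homeomorphisms sending each $x_k$ to $y_k$, exactly one, denoted $\phi_{x,y}$, minimizes $K$. Either it is a M\"obius map, or its Beltrami coefficient is $\kappa|q|/q$, where $0<\kappa<1$ and $q$ is a nonzero meromorphic quadratic differential on $\Ch$ whose poles are simple and lie among the $x_k$.
\end{theorem}

Uniqueness has two standard consequences:
\begin{equation}\label{eq:properties}
\phi_{y,x}=\phi_{x,y}^{-1},\qquad\text{and}\qquad \phi_{x,y}\text{ depends continuously on }(x,y)
\end{equation}
in the uniform topology. The first holds because $K(\phi^{-1})=K(\phi)$. For the second, let $(x^j,y^j)\to(x,y)$. Composing $\phi_{x,y}$ on both sides with real diffeomorphisms close to the identity shows that $\limsup K(\phi_{x^j,y^j})\le K(\phi_{x,y})$. Hence the maps $\phi_{x^j,y^j}$ form a precompact family. Every limit is real, sends $x$ to $y$, and has dilatation at most $K(\phi_{x,y})$, so it equals $\phi_{x,y}$.

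\subsection{Rigidity for real quadratic maps}
Let $Q:=[0,\infty)^2\setminus\{(0,0)\}$. We identify $(a,b)\in Q$ with the map
\begin{equation}\label{eq:family}
f(z)=\frac{az^2+b}{z^2-1}.
\end{equation}
Its critical points are $\infty$ and $0$, its critical values are $f(\infty)=a$ and $f(0)=-b$, and $f(\Rh)=\Rh\setminus(-b,a)$. Put $x_k=x_k(f):=f^k(\infty)$.

Suppose that $\infty$ has exact period $n$. Then $x_1,\dots,x_{n-1}$ are distinct real numbers. By the \emph{order type} of $f$ we mean the integer $n$ together with the order of these numbers. Since $x_1=a$ and the cycle avoids $(-b,a)$, the order type determines their signs:
\begin{equation}\label{eq:sign}
x_k\ge0\ \text{ if }x_k\ge x_1,\qquad x_k\le0\ \text{ if }x_k<x_1\qquad(1\le k<n).
\end{equation}
If $f,g\in Q$ have the same order type and $n\ge3$, we write $\phi_{f,g}$ for the extremal map sending $x_k(f)$ to $x_k(g)$ for $0\le k<n$. It fixes $x_0=\infty$, so it restricts to an increasing homeomorphism of $\R$.

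\begin{proposition}\label{pro:rigid}
Let $f,g\in Q$ have the same order type, with period $n\ge3$. If $\phi_{f,g}(f(0))=g(0)$, then $f=g$.
\end{proposition}

\begin{proof}
Put $\phi=\phi_{f,g}$ and $y_k=x_k(g)$. Write $f(z)=M_f(z^2)$. The M\"obius map $M_f$ exchanges the upper and lower half-planes and sends $0,1,\infty$ to $f(0),x_0,x_1$. The same holds for $g$. By hypothesis, therefore, $\chi:=M_g^{-1}\circ\phi\circ M_f$ is a real quasiconformal map fixing $0,1,\infty$. It lifts to a real quasiconformal map $\psi$ which fixes $0,1,\infty$ and satisfies $\psi(z)^2=\chi(z^2)$. Thus
\[
g\circ\psi=\phi\circ f,\qquad K(\psi)=K(\phi).
\]
For $1\le k<n$ we have $g(\psi(x_k))=\phi(x_{k+1})=g(y_k)$, so $\psi(x_k)=\pm y_k$. As $\psi$ preserves signs on $\R$, \eqref{eq:sign} gives $\psi(x_k)=y_k$. Also $\psi(x_0)=y_0$. The uniqueness in Theorem~\ref{thm:teich} now forces $\psi=\phi$. Hence $g\circ\phi=\phi\circ f$, and $\phi$ fixes $0,1,\infty$.

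If $\phi$ is a M\"obius map, it is the identity and $f=g$. Otherwise its Beltrami coefficient $\kappa|q|/q$ is invariant under $f$. The meromorphic function $f^*q/q$ is then positive almost everywhere, hence constant, so $f^*q$ and $q$ have the same poles. A nonzero quadratic differential on $\Ch$ with only simple poles has at least four of them. Choose a pole of $q$ that is not a critical value of $f$. Its two preimages are distinct poles of $f^*q$, so both lie on the cycle $\{x_0,\dots,x_{n-1}\}$. This is impossible, because $f$ is injective on a cycle.
\end{proof}

\section{Monotonicity of entropy in the unimodal region}

A class in the real moduli space lies in the interior of the \emph{unimodal region} $\UU$ if it is represented by a real map $f$ with real critical points $c_1,c_2$, such that $c_1$ is interior to the arc $f(\Rh)$ and $c_2$ is outside this arc. Move $c_1$ to $\infty$, $c_2$ to $0$, and the two preimages of $c_1$ to $\pm1$, choosing the orientation so that $f(c_1)>0$. Then $f$ takes the form \eqref{eq:family} with $a,b>0$. As in \cite{Fil19}, we count the boundary as part of $\UU$.

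To describe the boundary, we use Milnor's global coordinates $(X,Y)$ on the moduli space \cite[Corollary~1.3]{Mil00}. On the family \eqref{eq:family} they are
\[
X=-\frac{b}{a+b},\qquad Y=\frac{a^3b-1}{(a+b)^2}=-X(1+X)^3r^2-r^{-2},\qquad r:=a+b,
\]
and the sum of the fixed point multipliers is $\sigma_1=8X+2$. Solving for $r$, we see that $\UU$ is the strip $-6\le\sigma_1\le2$, and that $Q$ is mapped homeomorphically onto the complement in $\UU$ of the two boundary half-lines
\begin{equation}\label{eq:halflines}
X\in\{-1,0\},\qquad Y\ge0.
\end{equation}
The points of these half-lines are approached as $r\to\infty$. They are represented by the maps $c+z^{\pm2}$ with $c\ge0$, which are monotone on $f(\Rh)$ and so have zero real entropy.

The \emph{bones} are the connected components of the sets $\{f\in Q: x_n(f)=\infty\}$, $n\ge1$. They are known to be smooth curves, but we do not need this.

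\begin{lemma}\label{lem:type}
All maps on a bone have the same order type.
\end{lemma}

\begin{proof}
Let $\infty$ have exact period $d$ under $f_0\in Q$. This cycle is superattracting, so there is a disk $D\ni\infty$ with $f^d(D)\Subset D$ for all $f$ near $f_0$. By the Schwarz lemma, the only periodic point of $f^d$ in $D$ is a fixed point. Thus $x_d(f)=\infty$ whenever $\infty$ is periodic for such an $f$. By continuity, $x_1(f),\dots,x_{d-1}(f)$ are finite and ordered as they are for $f_0$. So the order type is locally constant on a bone.
\end{proof}

The next statement is due to Filom. We prove it in the Appendix.

\begin{proposition}[{\cite[Proposition~6.8]{Fil19}}]\label{pro:connected}
If there is no bone-loop, then every level set of $h_\R$ in $\UU$ is connected.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Period one does not occur in $Q$, and the only bone of period two is the ray $a=1$. Suppose that a bone of period $n\ge3$ contains a Jordan curve, parameterized injectively by $t\mapsto f_t$, $t\in\R/2\Z$. By Lemma~\ref{lem:type} we may define
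\[
\phi_t:=\phi_{f_t,f_{t+1}},\qquad w_t:=f_t(0)\in\R,\qquad \Delta(t):=\phi_t(w_t)-w_{t+1}.
\]
By \eqref{eq:properties}, the real function $\Delta$ is continuous and $\phi_1=\phi_0^{-1}$. Therefore
\[
\Delta(0)=\phi_0(w_0)-w_1,\qquad \Delta(1)=\phi_0^{-1}(w_1)-w_0.
\]
Since $\phi_0$ is increasing on $\R$, we get $\Delta(0)\Delta(1)\le0$. Hence $\Delta(t)=0$ for some $t$. Proposition~\ref{pro:rigid} then gives $f_t=f_{t+1}$, contrary to injectivity.

So there is no bone-loop, and Proposition~\ref{pro:connected} gives the second assertion.
\end{proof}

\appendix
\section{The proof of Proposition \ref{pro:connected}}

We write $h=h_\R$. For $f\in Q$, this is the entropy of the unimodal map $f$ on the arc $f(\Rh)$. The turning point $\infty$ divides this arc into $R=[a,\infty)$, where $f$ reverses orientation, and $L=(-\infty,-b]$, where $f$ preserves it. We use four classical facts.
\begin{enumerate}
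\item[(a)] The function $h$ is continuous on $Q$ \cite{Mis95}.
\item[(b)] The entropy of a unimodal map is determined by the itinerary of $x_1,x_2,\dots$ relative to the turning point. It is $0$ for the itineraries $R^\infty$ and $(RL)^\infty$ and for a turning point of period two, and it is $\log2$ for $RL^\infty$ \cite{MT88}.
\item[(c)] The real entropy of $z^2+c$ is a monotone function of $c$ \cite{MT88,Dou95}. Hence $h$ is monotone along the ray $\Pi:=Q\cap\{b=0\}$, where $f$ is conjugate to $z^2-a^{-2}$.
\item[(d)] Near a non-isolated point, a real algebraic curve is a finite union of open arcs which pass through that point and are otherwise disjoint \cite[Lemma~3.3]{Mil68}.
\end{enumerate}
By (b) and Lemma~\ref{lem:type}, $h$ is constant on each bone. It is also constant on each connected subset of $Q$ that meets no bone, since no $x_k$ can change sides there.

\begin{proof}[Proof of Proposition \ref{pro:connected}]
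\emph{Step 1: the two ends of $Q$.}
If $a>1$, then $f$ maps $(1,\infty]$ into $[a,\infty)$, and the itinerary is $R^\infty$. If $a<1$ and $b\ge5$, then $x_2=-(a^3+b)/(1-a^2)\le-5$ and
\[
(1-a)x_2^2\ \ge\ b^2/4\ >\ 1+b,
\]
which says that $x_3<1$. So $f$ maps $[a,1)$ and $(-\infty,x_2]$ into each other, and the itinerary is $(RL)^\infty$. If $a,b\le1/4$, then $f$ maps $[-1/2,1/2]$ into $[-1/2,-b]$, and the itinerary is $RL^\infty$.

Consequently $h=0$ when $a\ge1$ or $b\ge5$, $h=\log2$ near the origin, and every bone of period at least three is compact.

\smallskip
\emph{Step 2: every bone $B$ with more than one point meets $\Pi$.}
This is clear for the ray $a=1$, so let the period be $n\ge3$. The equation $x_n=\infty$ cuts out a real algebraic curve in the $(a,b)$-plane. Hence there are finitely many bones of period $n$, and $B$, being a compact semialgebraic set of dimension one, is a finite graph. It contains no loop, so it is a tree with at least two endpoints. By (d), these lie on the boundary rays $a=0$ and $b=0$.

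On the ray $a=0$ we have $f(0)=x_2$. Thus any two maps of $B$ on this ray satisfy the hypothesis of Proposition~\ref{pro:rigid}, and are equal. So some endpoint of $B$ lies on $\Pi$.

\smallskip
\emph{Step 3: for $s\in[0,\log2]$ and $\varepsilon>0$, the set $N_\varepsilon:=\{f\in Q:|h(f)-s|<\varepsilon\}$ is connected.}
Let $W$ be a component of $N_\varepsilon$; it is open in $Q$. The function $h$ is not constant on $W$, because either $W=Q$ or $W$ has a boundary point in $Q$, at which $|h-s|=\varepsilon$. Remove from $W$ the bones that consist of a single point. There are at most countably many, so what remains is connected and dense in $W$. As $h$ is not constant on it, it meets a bone $B$ with more than one point.

Since $h$ is constant on $B$, we have $B\subset W$, and so $W$ meets $\Pi$ by Step~2. Thus every component of $N_\varepsilon$ meets $N_\varepsilon\cap\Pi$, which is an interval by (c). Hence $N_\varepsilon$ is connected.

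\smallskip
\emph{Step 4: the level sets.}
Compactify $Q$ to a closed disk by adding the origin and one point at infinity. By Step~1, $h$ extends continuously and is constant near each added point. In this disk, $\{h=s\}$ is the nested intersection of the compact connected sets $\overline{N_\varepsilon}$, so it is connected. If it contains an added point, then it contains a neighborhood of that point which stays connected when the point is deleted. So the level set in $Q$ is connected too.

Finally, $h$ vanishes on the half-lines \eqref{eq:halflines}, and by Step~1 they lie in the closure in $\UU$ of $Q\cap\{h=0\}$. Adjoining them leaves this level set connected and does not change the others.
\end{proof}

\end{document}
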